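\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\OO}{\mathcal O}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Sec}{\mathcal S}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{{\rm P}}

\begin{document}
\title{ALE spaces and Severi varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Kronheimer \cite{Kron1},\cite{Kron2} constructed and classified the hyperk\"ahler 4-manifolds which are asymptotically locally Euclidean (ALE), that is, modelled at infinity on $\C^2/\Gamma$ for a finite subgroup $\Gamma\subset SU(2)$. Their twistor spaces can be read off from the versal deformation of this singularity. The difficulty lies in finding the twistor lines. There are direct descriptions for the series ${\bf A_k}$ \cite{Hit1} and ${\bf D_k}$ \cite{CH}, but nothing comparable for ${\bf E_6,E_7,E_8}$.

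When $-1\in\Gamma$ and the metric is invariant under the scalar circle action, Hitchin \cite{Hit3} turned this into a question about curves on a surface. The quotient of the twistor space by $\C^*$ compactifies to a rational surface $S$, and he computed the divisor class $Q$ of the image of a generic twistor line, with $Q^2=\vert\Gamma\vert$ and $KQ=-4$. If the singularities of these images are nodes, a theorem of Honda and Nakata \cite{HN} shows that they give an open piece of the Severi variety $V$ of irreducible rational curves in $\vert Q\vert$. The converse was left open: $V$ might have other components, unrelated to the metric.

The purpose of this paper is to prove that converse. Theorem \ref{main} states that, in all these types and for every K\"ahler class outside a proper algebraic subset, \emph{the variety $V$ is irreducible and the images of the twistor lines are Zariski dense in it}. Thus rationality and the class $Q$ characterize the complexified family of twistor lines. For ${\bf E_8}$ this says that the rational curves in a linear system of arithmetic genus $59$, on the plane blown up eleven times, form a single family. Theorem \ref{real}, which is more elementary and holds for every invariant metric, proves the assumption about nodes for a generic line and identifies the real lines with one connected component of a space of real curves. In type ${\bf A}$ the restriction on the K\"ahler class is unnecessary. We have not been able to remove it in types ${\bf D}$ and ${\bf E}$.

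The closest earlier work is of two kinds. For ${\bf A_{2\ell-1}}$, Honda has described the real curves by means of a hyperelliptic curve \cite{Honda1} and followed them under a degeneration to a hyperbolic orbifold \cite{Honda2}. For del Pezzo surfaces, irreducibility theorems for spaces of rational curves are due to Testa \cite{Testa} and to Beheshti, Lehmann, Riedl and Tanimoto \cite{BLRT}. These do not cover our surfaces: in types ${\bf D_k,E_k}$ we have $K^2=6-k$, and $-K$ is not even nef once $k\ge5$.

Our method is to give up the circle action temporarily and to consider the sections of all the twistor spaces together. Those through a general point form a complete intersection, whose components are labelled by weights. Two components are adjacent when they meet in sections through a singular point of type ${\bf A}$, where the factorization method of \cite{Hit1} applies. Grothendieck's connectedness theorem supplies enough of these adjacencies to show that just one component has weight zero. We then specialize back to the circle action by breaking the curves into pairs of fibres of two pencils on $S$.

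\section{The twistor construction}\label{twistor}
We assume throughout that $-1\in\Gamma$, so the type is ${\bf A_{2\ell-1}}$, ${\bf D_k}$ or ${\bf E_k}$. Let $\h$ be the complex Cartan subalgebra, $k$ its dimension, $W$ the Weyl group and $w_\beta$ the reflection in a root $\beta$, where $(\beta,\beta)=2$. The hyperplanes $\beta=0$ are the \emph{walls}, and a point on no wall is \emph{regular}.

The versal deformation of $Y_0=\C^2/\Gamma$, pulled back to $\h$, is a hypersurface
$$\YY=\{f(x,y,z,\zeta)=0\}\subset\C^3\times\h$$
with fibres $Y_\zeta$. The group $W$ acts through $\zeta$. The group $\C^*$ acts with weight $1$ on $\zeta$ and with weights $e_1,e_2,e_3$ on $x,y,z$, these being half the degrees of the invariant polynomials. We write this action as $c\,\cdot$. The polynomial $f$ has weight $h=e_1+e_2+e_3-1$, so the smooth locus of $\YY$ has a nowhere vanishing volume form of weight $k+1$. We need the following standard facts \cite{Slod},\cite{KM}.

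\begin{enumerate}
\item[(F1)] The singular points of $\YY$ are those of its fibres. The singular points of $Y_\zeta$ correspond to the irreducible components of the system of roots vanishing at $\zeta$, and have the same types. There is a small $\C^*$-equivariant resolution $\tilde\YY\to\YY$ which is smooth over $\h$ and is the minimal resolution on each fibre.
\item[(F2)] The divisor class group of $\YY$, which is $H^2(\tilde\YY,\Z)$, is the weight lattice with its usual action of $W$.
\item[(F3)] Near a point of type ${\bf A_{m-1}}$ the family is analytically isomorphic over $\h$ to
\begin{equation}
rs=\prod_{i=1}^m(t-a_i), \label{local}
\end{equation}
where the $a_i$ are linear functions on $\h$ whose differences are the roots of the corresponding component. The stabilizer of the point in $W$ fixes $r,s,t$ and permutes the $a_i$. A divisor of class $\xi$ is locally ${\rm div}\,g+\sum c_i\{r=t-a_i=0\}$, with $g$ meromorphic and $c_i-c_j=(\xi,a_i-a_j)$.
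\end{enumerate}

Let $\YY(2)\to\PP^1$ be the bundle with fibre $\YY$ associated to $\OO(2)$, and $\Sec$ its space of sections. A section is a solution $\phi(u)=(x(u),y(u),z(u),\zeta(u))$ of $f=0$ in polynomials of degrees at most $2e_1,2e_2,2e_3,2$, and its leading coefficients give the point $\phi(\infty)\in\YY$. The twistor space of a circle-invariant ALE metric is obtained by fixing $\zeta(u)=u\zeta$ and resolving the singular points over $u=0,\infty$. Here $\zeta$ is regular, lies in a real form of $\h$, and represents the K\"ahler class.

Every divisor class on $\YY$ contains an effective $\C^*$-invariant divisor $H$, none of whose components lies over a wall. It defines a line bundle on the smooth locus of $\YY(2)$. For a section $\phi$ which misses the singular locus, let $d_H$ be the degree of this bundle on $\phi$. If $H$ is the divisor of a homogeneous function then $d_{wH}$ is independent of $w\in W$. Hence the formula
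\begin{equation}
(\lambda,\xi)=d_H-\frac{1}{\vert W\vert}\sum_{w\in W}d_{wH}, \label{class}
\end{equation}
where $\xi$ is the class of $H$, defines a vector $\lambda$. We call it the \emph{class} of $\phi$. It is constant in connected families.

\section{Curves in the compactification}\label{compact}
For $\zeta\ne0$ let $\bar Y_\zeta$ be the quotient by $\C^*$ of the part of $\YY\setminus\{0\}$ lying over the line $\C\zeta$. It is the union of $Y_\zeta$ and the curve $C=(Y_0\setminus\{0\})/\C^*$. For regular $\zeta$ its minimal resolution $S=S_\zeta$ is the surface of \cite{Hit2},\cite{Hit3}, except that for ${\bf A_1}$ we keep the quadric. We take three results from those papers.

First, the singular points lie on $C$ and are resolved by curves $E,F,G$ (only two are needed in type ${\bf A}$), and $-K=2C+E+F+G$. Second, the image of a generic twistor line has class $Q$, the combination of these curves with $QC=2$ and $QE=QF=QG=0$, and $Q^2=\vert\Gamma\vert$, $KQ=-4$. For ${\bf E_8}$, for example, $Q=60C+12E+30F+20G$. Third, $Q=D+D'$, where $\vert D\vert$ and $\vert D'\vert$ are pencils of rational curves with self-intersection zero and $DC=D'C=1$. A smooth rational curve with trivial normal bundle survives deformation of the surface, so the pencils exist for general complex $\zeta$ too.

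Let $Y^\circ\subset Y_0$ be the open set where $\C^*$ acts freely. If a section has $\zeta(u)=u\zeta$ and $\phi(0),\phi(\infty)\in Y^\circ$, then
$$\psi(u)=u^{-1}\cdot\phi(u)$$
extends to a map $\psi:\PP^1\to S$ which misses $E,F,G$ and has $\psi^*C=0+\infty$. Conversely every such map comes from a section. The number $d_H$ is the intersection number of $\psi$ with the divisor class induced by $H$ on $\bar Y_\zeta$. The differences $H-wH$ are orthogonal to $C$, because $W$ acts trivially on $Y_0$, and by (F2) they span its orthogonal complement. Therefore \emph{$\phi$ has class zero if and only if $\psi$ has class $Q$}.

We also recall some deformation theory \cite{CapH}. A nonconstant map $\psi:\PP^1\to S$ has a normal sheaf $N_\psi$, whose degree is $-K\psi-2$ and whose torsion records the ramification. For a family of birational maps to a fixed surface, taken up to reparametrization,
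\begin{equation}
\mbox{the dimension is at most }h^0(N_\psi/{\rm torsion})\mbox{ at a general member}. \label{bound}
\end{equation}
Let $V\subset\vert Q\vert$ be the variety of reduced irreducible rational curves. Each component has dimension at least $-KQ-1=3$. By (\ref{bound}) its dimension is exactly $3$ and its general member is immersed, with $N_\psi=\OO(2)$. Sections of $\OO(2)$ take arbitrary values at three points, so the general member has only nodes and crosses $C$ at two general points. In particular it comes from a section of class zero.

Now let $M$ be a circle-invariant ALE space and $M^\circ$ the inverse image of $Y^\circ$ under the resolution $M\to Y_0$. The twistor line of $p\in M^\circ$ is a section $\phi_p$ as above, and $\phi_p(0)$ is the image of $p$. The associated map satisfies $\psi_p(-1/\bar u)=\tau\psi_p(u)$, where $\tau$ is the real structure on $S$ obtained by composing that of the twistor space with $-1\in S^1$.

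\begin{thm}\label{real}
For every $p\in M^\circ$ the map $\psi_p$ is an immersion, birational onto a curve $Q_p\in V$. The map $p\mapsto Q_p$ identifies $M^\circ/S^1$ with a connected component of the space of real curves in $V$ whose normalization has no real point. The curves $Q_p$ are Zariski dense in a component of $V$. For $p$ outside a proper real analytic subset of $M^\circ$, the singularities of $Q_p$ are exactly $\vert\Gamma\vert/2-1$ nodes.
\end{thm}
\begin{prf}
The generator of the $\C^*$-action defines a section of the normal bundle of the twistor line. Its value at $u$ is the $(1,0)$-part of the Killing field at $p$ in the complex structure $u$, and so is nonzero. Up to sign this section is $u\,d\psi_p/du$. Since $\psi_p$ is also transverse to $C$, it is an immersion. A multiple cover $\PP^1\to\PP^1$ is ramified, so $\psi_p$ is birational. Its class is $Q$ for generic $p$, hence for all $p$ in the connected set $M^\circ$.

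A real curve in $V$ whose normalization has no real point meets $C$ at two conjugate points of the normalization. We can put these at $0,\infty$ and make the real structure antipodal. This gives a real section, unique up to the circle action and the substitution $u\mapsto-1/u$ in $\psi$. Among such sections the $\phi_p$ form an open set, because the sections near a twistor line form a complexification of $M$ \cite{HKLR}. They form a closed set because $\phi_p(0)$ determines $p$ continuously. So the $Q_p$ fill a connected component.

For injectivity, suppose that $\psi_{p'}(u)=\psi_p(-1/u)$. By openness this relation defines a local diffeomorphism $p\mapsto p'$. The symplectic form of $Y_\zeta$ pulls back under $p\mapsto\psi_p(u)$ to a constant multiple of
$$u^{-1}(\omega_2+i\omega_3)+2\omega_1-u(\omega_2-i\omega_3),$$
where the $\omega_i$ are the K\"ahler forms. The diffeomorphism therefore preserves $\omega_1,\omega_2$ and reverses $\omega_3$. It then reverses the sign of the metric determined by the three forms, which is impossible.

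Finally, the complexification of $M$ near $p$ contains all nearby sections, so the $Q_p$ are Zariski dense in a component of $V$. Its general member is nodal, and the number of nodes is the arithmetic genus $(Q^2+KQ)/2+1=\vert\Gamma\vert/2-1$.
\end{prf}

\section{Sections through a point}\label{point}
In this section and the next, $\zeta(u)$ is an arbitrary quadratic polynomial. Fix a finite $W$-invariant set $\HH$ of divisors $H$ as in Section \ref{twistor}, whose classes include the fundamental weights. Take $q\in\YY$ lying on none of them and over a regular point of $\h$, and let $\Sec_q$ be the set of sections with $\phi(\infty)=q$. It is defined by $2h$ equations in the remaining $2(e_1+e_2+e_3+k)$ coefficients, so every component has dimension at least
$$d=2k+2.$$
The action $\phi(u)\mapsto c^2\cdot\phi(u/c)$ gives all these coefficients positive weights.

Call a section \emph{good} if every singular point that it meets has type ${\bf A}$. Call it \emph{simple} if every such point has type ${\bf A_1}$ and the ideal of the singular locus vanishes there only to first order along the section. ``Almost all'' will mean outside a set of measure zero.

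\begin{lem}\label{dim}
For almost all $q$ the space $\Sec_q$ has pure dimension $d$. The sections which meet the singular locus, or the part of some $H\in\HH$ lying over a wall, have codimension at least $1$. Those which are not simple have codimension at least $2$. Those which are not good have codimension at least $4$.
\end{lem}
\begin{prf}
We use the usual argument for free curves \cite[II.3]{Kol}. Each section lifts uniquely to $\tilde\YY(2)$. There its normal bundle $N$ has rank $k+2$ and, because of the volume form, degree $2k+2$. The space of lifted sections is a countable union of manifolds. By Sard's theorem, for almost all $q$ the map $H^0(N)\to N_\infty$ is onto for every section through $q$, and then $N$ is globally generated.

At such a section the space of lifted sections is smooth of dimension $3k+4$, and the evaluation map to $\tilde\YY(2)$ is a submersion. This gives $\dim\Sec_q=d$. It also shows that meeting an invariant subvariety of $\tilde\YY$ of codimension $c$ imposes at least $c-1$ conditions, and this remains true in $\Sec_q$ for almost all $q$. By (F1) the inverse image of the singular points of rank $j$ has codimension $j+1$, and a point not of type ${\bf A}$ has rank at least $4$.

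It remains to treat the order of vanishing. The inverse image of the ${\bf A_1}$ points is a submanifold of codimension $2$, whose ideal is the pull-back of the ideal of the singular locus. The pairs $(\phi,u)$ with $\phi(u)$ on this submanifold form a manifold of dimension $3k+3$. Its projection to the space of sections has finite fibres, so is generically an immersion on each component. It fails to be an immersion exactly where $\phi$ is tangent to the submanifold. Tangency therefore has codimension at least $2$.
\end{prf}

If $\phi\in\Sec_q$ misses the singular locus, let $P_H(u)$ be the monic polynomial with divisor $\phi^*H$. It has degree $d_H$. Let $\NN$ be the closure of the set of all tuples $(\phi,(P_H)_{H\in\HH})$. Each $P_H$ divides $g(\phi(u))$ for a fixed homogeneous function $g$ with $g(q)\ne0$, so $\NN\to\Sec_q$ is finite. It induces a bijection on irreducible components. We shall see that over the good sections it separates them completely.

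For the local model (\ref{local}) consider the manifold
$$\hat\YY=\{r_is_i=t-a_i,\quad i=1,\dots,m\},$$
which maps to $\YY$ by $r=\prod r_i$, $s=\prod s_i$. Over the smooth locus this is a principal bundle for the torus $T$ which rescales $r_i$ and $s_i$ inversely and preserves $r$. The rest of $\hat\YY$ has codimension $2$. In the notation of (F3), a divisor $H$ pulls back to the divisor of the holomorphic function
\begin{equation}
g_H=g\prod r_i^{c_i}. \label{gH}
\end{equation}

Given a good section, choose small disjoint discs around the values of $u$ where it meets the singular locus, and coordinates (\ref{local}) at those singular points. We may assume that $rs$ is not identically zero on any disc. Indeed, put $\Pi(t)=\prod(t-a_i)$. The substitution
$$t\mapsto t+cr,\qquad s\mapsto s+(\Pi(t+cr)-\Pi(t))/r$$
preserves (F3), as does the one with $r$ and $s$ exchanged. Since $\Pi$ and $\Pi'$ cannot both vanish identically along the section, a general product of such substitutions has the required effect. The same discs and coordinates serve for all nearby sections, and countably many such neighbourhoods cover the good sections in $\Sec$.

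A \emph{factorization} of $\phi$ is a holomorphic lift $\hat\phi$ to $\hat\YY$ on each disc, taken modulo holomorphic maps to $T$. It is determined by the orders $n_i$ of the functions $r_i$ at the points $u$ of the discs. These can be any integers satisfying
\begin{equation}
0\le n_i\le{\rm ord}_u(t-a_i),\qquad \sum_i n_i={\rm ord}_u\,r. \label{box}
\end{equation}
There is a choice only where $\phi(u)$ is singular.

\begin{lem}\label{branch}
For almost all $q$, the points of $\NN$ over a good section correspond bijectively to its factorizations, the zeros of $P_H$ in a disc being those of $g_H\circ\hat\phi$. Each such point lies on only one irreducible component of $\NN$.
\end{lem}
\begin{prf}
Work in one of the countably many neighbourhoods. Let $\LL$ be the analytic space of sections with a factorization, recording each $r_i$ by its Weierstrass polynomial. It is finite over the space of sections. Write $\LL_q$ for the part with $\phi(\infty)=q$.

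At a point of $\LL$ define a coherent sheaf $N$ on $\PP^1$ as follows. Where $\phi(u)$ is a smooth point it is the normal bundle of $\phi$. On the discs it is the quotient of $\hat\phi^*T\hat\YY$ by the subsheaf, free of rank $m-1$, generated by the Lie algebra of $T$. The Zariski tangent space to $\LL$ is $H^0(N)$. The volume form of $\YY$ induces one on $\hat\YY$, which extends without zeros across the subset of codimension $2$. Hence $N$ has rank $k+2$ and degree $2k+2$, and $\chi(N(-1))=d$.

By Sard's theorem again, for almost all $q$ the map $H^0(N)\to N_\infty$ is onto at every point of $\LL_q$. Then $N/{\rm torsion}$ has no negative summand, so $H^1(N(-1))=0$. This group contains the obstructions to deforming a point of $\LL_q$. For a deformation over an Artin ring can be extended over a small extension separately on the discs and on the exterior region, since these are Stein and their targets, $\hat\YY$ and the smooth locus of $\YY(2)$, are manifolds. The discrepancy on the overlaps is a cocycle in $N(-1)$. Thus $\LL_q$ is smooth of dimension $d$.

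By Lemma \ref{dim} the sections missing the singular locus are dense in $\LL_q$. The functions $g_H\circ\hat\phi$ therefore define a finite surjective map from $\LL_q$ to the corresponding open set in $\NN$. Two factorizations $n,n'$ of one section give orders of $P_H$ at $u$ which differ by
$$\sum_i c_i(n_i-n_i')=\Big(\xi,\sum_i(n_i-n_i')a_i\Big).$$
The classes $\xi$ span, so the map is injective. It is thus a holomorphic homeomorphism from a manifold, and $\NN$ is locally irreducible.
\end{prf}

\section{Flips}\label{flips}
Fix $q$ as in the two lemmas. Suppose that at a good point of $\NN$ we have
\begin{equation}
r_i(u_0)=s_j(u_0)=0,\qquad i\ne j. \label{flip}
\end{equation}
We can then move a factor $u-u_0$ from $r_i$ to $r_j$, and from $s_j$ to $s_i$, to obtain another point over the same section. Call this a \emph{flip} with root $\beta=a_i-a_j$. Its effect, independently of coordinates, is
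\begin{equation}
P_H(u)\longmapsto P_H(u)(u-u_0)^{-(\xi,\beta)}. \label{effect}
\end{equation}
By (\ref{class}) it changes the class of the component from $\lambda$ to $\lambda-\beta$. Two components are \emph{adjacent} if a flip takes a point of one to a point of the other. Any two solutions of (\ref{box}) are joined by a sequence of flips.

By a \emph{cone} we mean a closed subvariety of an affine space which is invariant under a linear $\C^*$-action with positive weights. We use Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA} in the following form.

\begin{quote}
In an irreducible cone of dimension $d$, the common zero set of $n$ homogeneous functions of positive weight is nonempty, its components have dimension at least $d-n$, and it stays connected when a closed subvariety of dimension less than $d-n-1$ is removed. The same holds for $n$ functions vanishing at a normal point of a variety, near that point.
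\end{quote}

Applied to the equations of $\Sec_q$, and combined with Lemma \ref{dim}, this shows that the good sections form a connected set. Hence \emph{any two components of $\NN$ are joined by a chain of adjacent components}. The next result allows us to simplify such a chain.

\begin{prp}\label{diamond}
Let $A$ be a component of class $\lambda$. Suppose that flips with roots $\beta$ and $\beta'$ lead from $A$ to components $B$ and $B'$, and that $(\lambda,\beta)>0$ and $(\lambda,\beta')>0$. If $\beta=\beta'$ then $B=B'$. If $(\beta,\beta')=1$ then $B$ and $B'$ are adjacent. If $(\beta,\beta')\le0$ they are both adjacent to a component of class $\lambda-\beta-\beta'$.
\end{prp}
\begin{prf}
The component $A$ is a cone, since the roots of each $P_H$ scale with weight $1$. Adjoin the zeros of the quadratics $\beta(\zeta(u))$ and $\beta'(\zeta(u))$ and take an irreducible component $\hat A$ which maps onto $A$. This is a cone of dimension $d$, finite over $A$, on which the zeros are functions of weight $1$. Let $u_\beta$ be either zero of $\beta(\zeta(u))$.

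Choose $H\in\HH$ whose class satisfies $(\xi,\beta)=1$, put $H'=w_\beta H$, and define
$$\theta=\frac{P_H(u_\beta)}{P_{H'}(u_\beta)}.$$
By Lemma \ref{dim} this is a nonzero rational function on $\hat A$. By (\ref{class}) its weight is $d_H-d_{H'}=(\lambda,\beta)$, which is positive.

We compute $\theta$ near a good point. The reflection $w_\beta$ is the identity over the wall $\beta=0$, where $\phi(u_\beta)$ lies. Suppose first that $u_\beta$ is in none of the discs, or is in a disc for which $\beta$ is not of the form $a_i-a_j$. Then $H$ and $H'$ have local equations, on $\YY$ or on $\hat\YY$ respectively, which agree over the wall. So $\theta$ extends continuously, with a nonzero value.

Suppose instead that $u_\beta$ is in a disc with $\beta=a_i-a_j$. In (\ref{gH}) we may take $g_{H'}$ to be the transform of $g_H$ by $w_\beta$, and we have $c_i-c_j=1$. Over the wall $r_is_i=r_js_j$, and so
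$$g_H/g_{H'}=r_i/r_j=s_j/s_i$$
there. Hence, for a continuous nowhere vanishing function $\kappa$ and wherever $\theta$ is defined,
\begin{equation}
r_i(u_\beta)=\kappa\,\theta\,r_j(u_\beta),\qquad s_j(u_\beta)=\kappa\,\theta\,s_i(u_\beta). \label{theta}
\end{equation}

The closure of the graph of $\theta$ in $\hat A\times\C$ is an irreducible cone, because $\theta$ has positive weight. Its zero set $\theta=0$ is a closed subset $\Theta$ of $\hat A$. The points which are not good have dimension at most $d-4$, so by the connectedness theorem the good part of $\Theta$ is nonempty and connected. At each of its points the first case above is excluded, and (\ref{theta}) gives (\ref{flip}) with $u_0=u_\beta$. So the flip with root $\beta$ at $u_\beta$ is defined. By (\ref{effect}) its result varies continuously, and by Lemma \ref{branch} it stays in a single component of $\NN$. Call this the component determined by $u_\beta$.

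We claim that $B$ is determined in this way by one of the two zeros. The solutions $(\phi,u_0)$ of the two equations (\ref{flip}) form a subset of $\LL_q\times\C$ whose components have dimension at least $d-1$, and it is finite over the space of sections. By Lemma \ref{dim} the simple sections are dense in it. A small deformation of the flip changes neither component, so we may assume that the flip from $A$ to $B$ occurs at a simple section. Then $r_j(u_0)$ and $s_i(u_0)$ are not both zero, for otherwise $r,s,t-a_i,t-a_j$ would all vanish to second order. Lift the point to $\hat A$ and choose the zero with $u_\beta=u_0$. By (\ref{theta}) the lifted point lies in $\Theta$, which proves the claim.

In the same way $B'$ is determined by a zero $u_{\beta'}$, with a function $\theta'$. In the closure of the graph of $(\theta,\theta')$ impose the three equations
$$\theta=0,\qquad\theta'=0,\qquad u_\beta=u_{\beta'}.$$
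The solutions form a nonempty subset of $\hat A$ of dimension at least $d-3$. Since $d-3>d-4$, one of them is good. There both flips are defined at the same value of $u$, and they lead to $B$ and $B'$.

Write $\beta=a_i-a_j$ and $\beta'=a_{i'}-a_{j'}$ in the coordinates at that point. If $\beta=\beta'$ the flips coincide. If $(\beta,\beta')=1$ then $i=i'$ or $j=j'$, and the two results differ by one flip. If $(\beta,\beta')\le0$ then $i\ne i'$ and $j\ne j'$. Making both changes to the orders $n$ then still satisfies (\ref{box}), and gives a point which is one flip away from each result.
\end{prf}

\begin{thm}\label{universal}
The space $\Sec$ has at most one irreducible component of class zero on which $\phi\mapsto\phi(\infty)$ is dominant.
\end{thm}
\begin{prf}
It suffices to show that $\NN$ has at most one component of class zero, for almost all $q$. The argument is that of Newman's diamond lemma \cite{New}. Choose a small real vector $\epsilon$ orthogonal to no root, and call $\vert\lambda-\epsilon\vert^2$ the height of a component of class $\lambda$. On the root lattice the height has a strict minimum at $0$. Adjacent components have different heights. A flip with root $\beta$ lowers the height only if $(\lambda,\beta)>1+(\epsilon,\beta)$, and so only if $(\lambda,\beta)>0$.

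Suppose there are two components of class zero. Among the chains joining them, choose one whose greatest height is as small as possible and, subject to this, is attained as few times as possible. That height is attained at an interior term $A$, whose neighbours $B,B'$ are lower. Proposition \ref{diamond} applies. In its first two cases we can omit $A$ from the chain. In the third we can replace $A$ by a component of class $\lambda-\beta-\beta'$. The height of this component is
$$\vert\lambda-\beta-\epsilon\vert^2+\vert\lambda-\beta'-\epsilon\vert^2-\vert\lambda-\epsilon\vert^2+2(\beta,\beta')<\vert\lambda-\epsilon\vert^2.$$
Each case contradicts the choice of chain.
\end{prf}

\section{The Severi variety}\label{severi}
We return to the circle action. An irreducible family can become reducible under specialization, and to control this we make our family finite over its base by allowing $\PP^1$ to degenerate.

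On the conic $u_+u_-=\rho$ consider the solutions of $f=0$ in which each coordinate, of weight $e$ say, has the form
$$x=x_0+\sum_{j=1}^e(x_ju_+^j+x_{-j}u_-^j).$$
The coefficients with $j=\pm e$ define two points $q_\pm\in\YY$, and we write $\zeta_0$ for the constant term of $\zeta$. Let $\XX$ be the scheme of solutions, with $\rho$ variable. Over the base with coordinates $(q_+,q_-,\zeta_0,\rho)$ it is defined by $2h-1$ equations in $2h-1$ unknowns. These equations are homogeneous if $x_j$ has weight $e-\vert j\vert$ and $\rho$ has weight $2$. Where $\rho\ne0$, putting $u_+=u$ and acting by $u$ identifies $\XX$ with $\Sec\times\C^*$. The resulting section has $\phi(\infty)=q_+$ and $\phi(0)=\rho\cdot q_-$.

Let $U_0$ be the set of pairs $v=(q_+,q_-)\in Y^\circ\times Y^\circ$ lying in different orbits. Over $U_0$ we have $\zeta=\zeta_0$, and a solution is a map from the conic to $Y_\zeta$ whose ends cross $C$ at the two distinct points given by $q_\pm$. It is birational on each component of the conic. Indeed, when $\rho\ne0$ the point of $C$ given by $q_+$ has a single simple preimage, and when $\rho=0$ each component meets $C$ once.

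For $v\in U_0$ there is just one solution with $\zeta_0=\rho=0$. To see this, pull back the form $z_1dz_2-z_2dz_1$ on $\C^2/\Gamma$ to either line of the conic. The result is holomorphic at finite points, as one checks on a ramified cover. The form has weight $1$ and vanishes on orbits, so the pull-back has at most a simple pole at infinity. It is therefore zero, and the line maps into the closure of an orbit, by $(u_\pm+b_\pm)\cdot q_\pm$. The two orbit closures meet only at the origin, so $b_\pm=0$.

By homogeneity there is a smooth Zariski open set $U\subset\YY\times\YY$, containing $U_0$, over which
$$\XX\longrightarrow U\times\h\times\C$$
is finite. From now on we restrict to $U$. The map is flat, since $\XX$ is a complete intersection. In particular every component of $\XX$, and of $\XX\vert_{U_0}$, maps onto the corresponding base.

\begin{lem}\label{smooth}
The space $\XX$ is \'etale over its base at a solution with $v\in U_0$, $\rho=0$ and $\zeta$ regular, provided that the two components are immersed and are transverse at the node. For general $v\in U_0$, the fibre over $v$ of the normalization of $\XX$ is smooth in codimension one.
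\end{lem}
\begin{prf}
An immersed component has trivial normal bundle, since its intersection number with $-K$ is $2$. A first order deformation which fixes its leading coefficient is therefore a translation of the parameter. By transversality, such deformations of the two components agree at the node only if both vanish. So the fibre is reduced, and the first statement follows from flatness.

For the second statement we examine three parts of the fibre, which has dimension $k+1$.

\emph{(a) $\rho=0$.} At a general point $\zeta$ is regular and each component passes through a general point of $C$. By (\ref{bound}) it is immersed, and as it moves with trivial normal bundle it is transverse to the other. The first statement applies.

\emph{(b) $\rho\ne0$ and $\zeta$ regular.} Here the fibre is the space of maps $\psi:\PP^1\to S_\zeta$, with $\zeta$ variable, which take $0,\infty$ to two given points of $C$, modulo rescaling $u$. It is smooth if $H^1(N_\psi(-2))=0$, that is, if $N_\psi/{\rm torsion}$ has degree at least $1$. By (\ref{bound}) the maps for which this fails have dimension at most $1$ for each $\zeta$, hence at most $k+1$ in all. Those through two general points of $C$ have dimension at most $k-1$. Elsewhere the fibre is smooth, so by flatness $\XX$ is smooth and agrees with its normalization.

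\emph{(c) $\zeta$ on a wall.} At a general point $Y_\zeta$ has a single ${\bf A_1}$ point, and $(v,\rho)$ is general for this $\zeta$. Resolve the point and lift the section to the resulting threefold. It passes through general points of the fibres over $0$ and $\infty$, so its normal bundle, of degree $2$, is $\OO(1)\oplus\OO(1)$. Being general in its family, it is transverse to the exceptional divisor. At each intersection we can therefore choose coordinates (\ref{local}) so that $r,s,t$ have simple zeros along the section.

On any nearby solution the zero of $r$ is a zero of $t-a_1$ or of $t-a_2$, and the solution lifts to the corresponding small resolution of (\ref{local}), close to the given lift. Each choice of small resolutions at the intersection points defines a smooth family of threefolds near the section. Because the normal bundle is $\OO(1)\oplus\OO(1)$, there is exactly one nearby section in this family for each nearby value of $(q_+,q_-,\zeta_0,\rho)$. Thus every local branch of $\XX$ is \'etale over the base, and so is the normalization.
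\end{prf}

\begin{thm}\label{main}
For all $\zeta$ outside a proper algebraic subset of $\h$, the variety $V$ of irreducible rational curves in the linear system $\vert Q\vert$ on $S_\zeta$ is irreducible of dimension $3$. For a circle-invariant ALE metric with such a K\"ahler class, the images of the twistor lines are Zariski dense in $V$.
\end{thm}
\begin{prf}
Let $\BB\subset\XX\vert_{U_0}$ consist of the solutions with $\rho=0$ and $\zeta$ general whose components are smooth members of $\vert D\vert$ and $\vert D'\vert$, transverse at the node. Such a solution is determined by its node in $Y_\zeta$ and the scales of $q_\pm$. So $\BB$ and its fibres $\BB_\zeta$ are irreducible, and they are nonempty because $DD'>0$.

By Lemma \ref{smooth}, $\XX\vert_{U_0}$ is smooth over $\h$ along $\BB$. Hence $\BB$ lies in a unique component $\MM$ of $\XX\vert_{U_0}$, and $\BB_\zeta$ lies in a unique component of $\MM_\zeta$. These distinguished components fill a dense subset of $\MM$, so $\MM_\zeta$ is irreducible for general $\zeta$. Since $D+D'=Q$, the class of $\MM$ is zero. We show that no other component of $\XX\vert_{U_0}$ has class zero.

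Every component of $\XX$ dominates $U$. So by Theorem \ref{universal} only one has class zero, and it contains every component of $\XX\vert_{U_0}$ of class zero. Let $\tilde\XX$ be its normalization. The $\C^*$-action lifts, and contracts $\tilde\XX$ onto its fixed locus $U'$, which is irreducible and finite over $U$.

For general $v\in U_0$, the fibre $\tilde\XX_v$ is a disjoint union of cones $\Lambda$ of pure dimension $k+1$, one for each point of $U'$ over $v$. Near its vertex, $\Lambda$ is cut out in the normal variety $\tilde\XX$ by $\dim U$ equations. By the connectedness theorem it cannot be disconnected by removing a subset of codimension $2$. By Lemma \ref{smooth} it is smooth in codimension $1$. Hence $\Lambda$ is irreducible.

Now let $\tilde\BB$ be the component of the divisor $\rho=0$ in $\tilde\XX$ which contains $\BB$. It is invariant and maps onto $U$, so its fixed locus is all of $U'$. It therefore contains the vertex of each $\Lambda$. The intersection $\tilde\BB\cap\Lambda$ has dimension at least $k$ and is finite over $\h$, so it contains a solution with $\zeta$ general.

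The degrees $d_H$ on each of the two components are constant on the connected open subset of $\tilde\BB$ where the solutions miss the singular locus. These degrees determine the classes of the components in $S_\zeta$. The solution just found therefore consists of members of $\vert D\vert$ and $\vert D'\vert$. As $v$ and $\zeta$ are general, it belongs to $\BB$.

Thus the image of each $\Lambda$ is irreducible and passes through a smooth point of $\XX\vert_{U_0}$ lying on $\MM$. It is therefore contained in $\MM$. Every component of $\XX\vert_{U_0}$ dominates $U_0$, so $\MM$ is the only one of class zero.

By Section \ref{compact}, the general member of each component of $V$ comes from a solution of class zero with $v\in U_0$ and $\rho\ne0$. It therefore comes from $\MM_\zeta$, which is irreducible for general $\zeta$. So $V$ is irreducible, and the last statement follows from Theorem \ref{real}.
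\end{prf}

The nodal curves in $V$ form a smooth variety \cite{HN}. For these metrics it is therefore a connected complex 3-manifold, and it is a complexification of a dense open subset of $M/S^1$.

\begin{rmk}
The real parameters are Zariski dense in $\h$, so the theorem applies to an open dense set of invariant metrics. The hypothesis on $\zeta$ is used in passing from $\MM$ to a single fibre $\MM_\zeta$, and the proof does not locate the exceptional set. In types ${\bf D}$ and ${\bf E}$ we do not know whether it contains any regular point.
\end{rmk}

\section{The case ${\bf A_{2\ell-1}}$}
Here the factorization of \cite{Hit1} is global, and it gives irreducibility for every regular $\zeta$. The surface $Y_\zeta$ is
$$xy=\prod_{i=1}^{2\ell}(z-a_i),$$
with the $a_i$ distinct. On the general member of any component of $V$ we have $z=c_+u+a+c_-u^{-1}$ with $c_\pm\ne0$.

The divisors $\{x=z-a_i=0\}$ are permuted by $W$ and their sum is the divisor of $x$. A section of class zero therefore meets each of them once. Hence
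$$x=Au^{-\ell}\prod_{i=1}^{2\ell}(u-\alpha_i),$$
where $A$ is a nonzero constant and $\alpha_i$ is one of the two zeros of $z-a_i$. The function $y$ is then determined.

To choose $\alpha_i$ is to choose a square root of $(a-a_i)^2-4c_+c_-$. These $2\ell$ polynomials in $(a,c_+,c_-)$ are irreducible and pairwise non-proportional, so they are independent modulo squares. The parameters $(a,c_+,c_-,\alpha_i,A)$ thus form an irreducible variety which dominates every component of $V$. It follows that $V$ is irreducible, and by Theorem \ref{real} the images of the twistor lines are Zariski dense in it for every invariant metric of this type.

\begin{thebibliography}{99}

\bibitem{BLRT}
R.Beheshti, B.Lehmann, E.Riedl \& S.Tanimoto, {\it Rational curves on del Pezzo surfaces in positive characteristic}, arXiv:2110.00596.

\bibitem{CapH}
L.Caporaso \& J.Harris, {\it Parameter spaces for curves on surfaces and enumeration of rational curves}, Compositio Math. {\bf 113} (1998) 155--208.

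\bibitem{CH}
S.Cherkis \& N.Hitchin, {\it Gravitational instantons of type $D_k$}, Comm. Math. Phys. {\bf 260} (2005) 299--317.

\bibitem{SGA}
A.Grothendieck, ``Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)'', North-Holland, Amsterdam (1968).

\bibitem{Hit1}
N.J.Hitchin, {\it Polygons and gravitons}, Math. Proc. Camb. Phil. Soc. {\bf 85} (1979) 465--476.

\bibitem{Hit2}
N.J.Hitchin, {\it The central sphere of an ALE space}, Quart. J. Math. {\bf 72} (2021), arXiv:2008.05915.

\bibitem{Hit3}
N.J.Hitchin, {\it ALE spaces and nodal curves}, Quart. J. Math. {\bf 76} (2025) 337--347.

\bibitem{HKLR}
N.J.Hitchin, A.Karlhede, U.Lindstr\"om \& M.Ro\v cek, {\it Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. {\bf 108} (1987) 535--589.

\bibitem{Honda1}
N.Honda, {\it On the twistor spaces of ALE gravitational instantons of type $A_{\rm odd}$}, preprint.

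\bibitem{Honda2}
N.Honda, {\it Gravitational instantons and hyperbolic space}, arXiv:2609.32243.

\bibitem{HN}
N.Honda \& F.Nakata, {\it Minitwistor spaces, Severi varieties, and Einstein--Weyl structure}, Ann. Glob. Anal. Geom. {\bf 39} (2011) 293--323.

\bibitem{KM}
S.Katz \& D.R.Morrison, {\it Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. {\bf 1} (1992) 449--530.

\bibitem{Kol}
J.Koll\'ar, ``Rational curves on algebraic varieties'', Springer, Berlin (1996).

\bibitem{Kron1}
P.B.Kronheimer, {\it The construction of ALE spaces as hyperk\"ahler quotients}, J. Differential Geom. {\bf 29} (1989) 665--683.

\bibitem{Kron2}
P.B.Kronheimer, {\it A Torelli-type theorem for gravitational instantons}, J. Differential Geom. {\bf 29} (1989) 685--697.

\bibitem{New}
M.H.A.Newman, {\it On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. {\bf 43} (1942) 223--243.

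\bibitem{Slod}
P.Slodowy, ``Simple singularities and simple algebraic groups'', Lecture Notes in Mathematics {\bf 815}, Springer, Berlin (1980).

\bibitem{Testa}
D.Testa, {\it The irreducibility of the spaces of rational curves on del Pezzo surfaces}, J. Algebraic Geom. {\bf 18} (2009) 37--61.

\end{thebibliography}
\end{document}
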